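\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,a4,parskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{K3 surfaces with Picard rank 20: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Elkies' theorem that Picard rank 20 over $\Q$ forces the transcendental lattice of a K3 surface to be primitive of class number one. Both properties come from one elementary lemma on lattices, applied to complex conjugation and to Frobenius. Neither modular forms nor the Artin--Tate formula are needed, and there are no case distinctions. The same argument proves the ring class field theorem of Elkies and Sch\"utt over any number field.
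\end{abstract}

\section{Introduction}

The Picard number of a complex K3 surface is at most 20, and the surfaces attaining this bound are called \emph{singular}. A K3 surface $X$ over a number field $L$ has \emph{Picard rank 20 over $L$} if it is singular and divisors defined over $L$ generate its geometric N\'eron--Severi group $\NS(X)$.

Interest in this condition goes back to Shioda's question whether an elliptic K3 surface can reach Mordell--Weil rank 18 over $\Q$. Elkies' negative answer starts from the following result.

\begin{Theorem}[Elkies {\cite{E}}, see {\cite[Theorem 1]{S}}]\label{thm}
If a K3 surface $X$ has Picard rank 20 over $\Q$, then its transcendental lattice $T(X)$ is primitive and has class number one.
\end{Theorem}

Sch\"utt extended the class number statement to all number fields, and he reports that Elkies' method extends as well.

\begin{Theorem}[Elkies, Sch\"utt {\cite[Theorem 2]{S}}]\label{thm:2}
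If a K3 surface of discriminant $d<0$ has Picard rank 20 over a number field $L$, then the ring class field $H(d)$ is contained in $L(\sqrt d)$.
\end{Theorem}

We know of three approaches to these results. Elkies relies on Inose's explicit construction of singular K3 surfaces. His proof is announced in \cite{E}; we have not seen a detailed version. Sch\"utt \cite{S} combines Livn\'e's modularity theorem, a classification of CM newforms, the Artin--Tate formula, the fact that the Brauer group has square order, and the primitivity of the specialisation map on $\NS(X)$. He then excludes four imprimitive lattices by means of Kummer surfaces and an explicit elliptic fibration. Valloni \cite{V} proves an analogue of Theorem~\ref{thm:2} for K3 surfaces with complex multiplication (CM) by a maximal order, using the main theorem of complex multiplication for K3 surfaces.

In this paper we prove both theorems without any of those tools. The point is that an isometry of $H^2$ which fixes $\NS(X)$ acts trivially on the discriminant group of $T(X)$. For complex conjugation, this yields a vector of square 2 in $T(X)$, and hence primitivity. For Frobenius at a split prime $p$, it yields a divisibility by $d$, which Hilbert's Theorem 90 turns into a representation of $p$ by the principal form of discriminant $d$.

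The remaining ingredients are classical and also underlie \cite{S}: the Lefschetz trace formula, Deuring's reduction criterion, the existence of the Shioda--Inose correspondence, and basic facts on primes represented by quadratic forms. The correspondence is used only with rational coefficients and over an unspecified extension of $L$. In that form it sees the field $\Q(\sqrt d)$, but neither $d$ nor $L$.

Several ideas are taken from earlier work. The plan of showing that almost all split primes are principal is Sch\"utt's, and so is the way we locate the Frobenius eigenvalues in $\Q(\sqrt d)$ \cite[\S 12]{S}. The lattice lemma is a standard part of Nikulin's gluing theory \cite{N}. Gluing is applied to Galois actions in \cite{V}, and to Frobenius by Brandhorst and Takada \cite{BT}, who also note that a consequence of the Artin--Tate formula has a lattice-theoretic proof. The vector of square 2 is known from the study of real lines on K3 surfaces (\cite[Lemma 3.8]{DIS}, \cite[Lemma 9.3]{D}). We include proofs of all these steps. Our contribution is the resulting short route, and in particular the proof of Proposition~\ref{Prop:norm}, which shows that the divisibility alone suffices. The converse of Theorem~\ref{thm} is a separate matter of constructing examples, for which we refer to \cite[\S 10]{S}.

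Section~\ref{s:sing} fixes the notation and states the geometric results that we quote. Section~\ref{s:disc} contains the lattice lemma. Theorem~\ref{thm} is proved in sections \ref{s:Frob} to \ref{s:prim}, and Theorem~\ref{thm:2} in section~\ref{s:gen}.

\section{Singular K3 surfaces}
\label{s:sing}

Throughout, $L\subset\C$ is a number field and $X$ is a K3 surface with Picard rank 20 over $L$. The lattice $\Lambda=H^2(X(\C),\Z)$ is even and unimodular. The transcendental lattice
\[
T=T(X)=\NS(X)^\perp\subset\Lambda
\]
is positive definite of rank two, with $T\otimes\C=H^{2,0}\oplus H^{0,2}$. We write its Gram matrix and its discriminant as
\[
Q=\begin{pmatrix}2a&b\\ b&2c\end{pmatrix},\qquad d=b^2-4ac=-\det Q<0.
\]
The lattice $T$ is \emph{primitive} if $\gcd(a,b,c)=1$. Whether or not this holds, we put
\[
K=\Q(\sqrt d),\qquad \omega=\frac{b+\sqrt d}2,\qquad \OO=\Z+\Z\omega .
\]
Thus $\OO$ is the order of discriminant $d$. Its class group is denoted by $Cl(d)$, and the class number in Theorem~\ref{thm} is the order of $Cl(d)$.

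For a prime $\ell$, we identify $\Lambda\otimes\Z_\ell$ with $H^2_{\text{\'et}}(X_{\bar\Q},\Z_\ell(1))$. Because of the Tate twist, $\Gal(\bar\Q/L)$ acts by isometries and fixes the classes of divisors defined over $L$. So it fixes $\NS(X)$ pointwise and preserves $T_\ell=T\otimes\Z_\ell$.

\begin{Theorem}[Shioda--Inose {\cite{SI}}]\label{Thm:SI}
Over $\C$, there are isogenous elliptic curves $E,E'$ with CM by orders in $K$, and rational maps of degree two from $X$ and from $E\times E'$ to the Kummer surface $\Km(E\times E')$.
\end{Theorem}

The three surfaces are defined over $\bar\Q$, so by specialisation we may take the maps to be defined over $\bar\Q$ too. Fix a finite extension $F/L$ over which the curves, the maps, an isogeny $E\to E'$ and all endomorphisms of $E$ are defined. Pull-back along a dominant rational map of surfaces is injective on the transcendental part of $H^2$, and here all transcendental parts have rank two. Hence for every $\ell$
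\begin{equation}\label{eq:SI}
T(X)\otimes\Q_\ell\cong T(E\times E)\otimes\Q_\ell\qquad\text{as $\Gal(\bar\Q/F)$-modules.}
\end{equation}

\begin{Theorem}[Deuring, see {\cite[Ch.~13, Theorem 12]{L}}]\label{Thm:D}
Let $\mathfrak P$ be a prime of $F$ at which $E$ has good reduction. If the residue characteristic splits in $K$, then the reduction is ordinary and has endomorphism algebra $K$.
\end{Theorem}

\section{The discriminant group}
\label{s:disc}

Let $R=\Z$ or $\Z_\ell$. Write $\Lambda_R=\Lambda\otimes R$ and $T_R=T\otimes R$, and let $T_R^\vee\subset T_R\otimes\Q$ be the dual lattice. The quotient $T_R^\vee/T_R$ is the discriminant group.

\begin{Lemma}\label{Lem:glue}
Let $g$ be an isometry of $\Lambda_R$ which fixes $\NS(X)$ pointwise. Then
\[
(1-g)\,T_R^\vee\subset T_R\qquad\text{and}\qquad \det(1-g;\,T_R)\in dR.
\]
\end{Lemma}

\emph{Proof:} Let $w\in T_R^\vee$. As $\Lambda/T$ is torsion-free, the linear form on $T_R$ given by $w$ extends to $\Lambda_R$. As $\Lambda$ is unimodular, the extension is given by some $\lambda\in\Lambda_R$. Then $\lambda-w$ is orthogonal to $T$, so it lies in the span of $\NS(X)$ and is fixed by $g$. Therefore
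\[
(1-g)w=(1-g)\lambda\in (T_R\otimes\Q)\cap\Lambda_R=T_R.
\]
It follows that the endomorphism $1-g$ of $T_R$ factors as $T_R\hookrightarrow T_R^\vee\to T_R$. With respect to a basis of $T$ and its dual basis, the first map has matrix $Q$, and the second has a matrix with entries in $R$. Since $\det Q=-d$, the second claim follows. \qed

Theorem~\ref{thm} will be obtained in three steps:
\begin{enumerate}[1.]
\item At split primes, the eigenvalues of Frobenius on $T_\ell$ lie in $K$ (Lemma~\ref{Lem:u}).
\item Lemma~\ref{Lem:glue} for Frobenius gives class number one (Corollary~\ref{Cor:d}).
\item Lemma~\ref{Lem:glue} for complex conjugation gives primitivity (Lemma~\ref{Lem:prim}).
\end{enumerate}

\section{Shape of Frobenius}
\label{s:Frob}

Let $\p$ be a prime of $L$ with residue field $\F_p$, where $p$ is a prime that splits in $K$. We call $\p$ a \emph{good split prime} if moreover $p\nmid d$, the surface $X$ has good reduction $X_\p$ at $\p$, and $E$ has good reduction above $\p$. These three conditions exclude only finitely many $\p$.

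Choose a place of $\bar\Q$ above a good split prime $\p$, and a geometric Frobenius element $\Frob_\p\in\Gal(\bar\Q/L)$ at this place. For $\ell\neq p$, the action on $\Lambda\otimes\Z_\ell$ is unramified at $\p$.

\begin{Lemma}\label{Lem:u}
Let $\p$ be a good split prime. There is an element $u\in K$, not a root of unity, with
\[
u\bar u=1\qquad\text{and}\qquad p\,(u+\bar u)\in\Z,
\]
such that $\Frob_\p$ has eigenvalues $u,\bar u$ on $T_\ell$ for every $\ell\neq p$.
\end{Lemma}

\emph{Proof:} Let $t$ be the trace of $\Frob_\p$ on $T_\ell$. The trace on $\NS(X)$ is 20, so the Lefschetz trace formula reads
\[
\#X_\p(\F_p)=1+p\,(20+t)+p^2.
\]
Hence $pt$ is an integer which does not depend on $\ell$.

Let $\mathfrak P$ be the prime of $F$ below the chosen place, and let $q=p^f$ be its norm. By Theorem~\ref{Thm:D}, the Frobenius endomorphism of $E$ modulo $\mathfrak P$ is an element $\varphi\in K$ of norm $q$ whose trace is prime to $p$. Put $\gamma=\varphi/\bar\varphi=\varphi^2/q$. Then
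\[
\gamma+\bar\gamma=\frac{(\varphi+\bar\varphi)^2}q-2\notin\Z.
\]
So $\gamma$ is not a root of unity. Since it has norm one, it is not rational either.

On $H^2_{\text{\'et}}((E\times E)_{\bar\Q},\Q_\ell(1))$, Frobenius at $\mathfrak P$ has the eigenvalues $1,1,1,1,\gamma,\bar\gamma$. The first four belong to $\NS(E\times E)$. By \eqref{eq:SI}, the eigenvalues of $\Frob_\p^f$ on $T_\ell$ are therefore $\gamma,\bar\gamma$.

An isometry of determinant $-1$ of a non-degenerate quadratic plane is a reflection. Since $\Frob_\p$ has infinite order on $T_\ell$, its determinant must be 1. Its characteristic polynomial is thus $z^2-tz+1\in\Q[z]$ for every $\ell\neq p$. Let $u\in\C$ be a root. Then $u^f\in\{\gamma,\bar\gamma\}$, so $u$ is not a root of unity, and $K=\Q(u^f)\subset\Q(u)$. As $u$ has degree at most two, $\Q(u)=K$, and the other root is $\bar u$. \qed

\section{Class number of $d$}
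\label{s:d}

We now combine the two lemmas. The argument takes place in the order $\OO$ itself, so the conductor needs no separate treatment.

\begin{Proposition}\label{Prop:norm}
Let $\p\mid p$ be a good split prime. Then $p=\pi\bar\pi$ for some $\pi\in\OO$.
\end{Proposition}

\emph{Proof:} Take $u$ from Lemma~\ref{Lem:u}. Then $p\,(1-u)(1-\bar u)=2p-p\,(u+\bar u)$ is an integer. By Lemma~\ref{Lem:glue} for $g=\Frob_\p$, it lies in $d\Z_\ell$ for every $\ell\neq p$, and in particular for every $\ell$ dividing $d$. Hence
\begin{equation}\label{eq:div}
p\,(1-u)(1-\bar u)\in d\Z.
\end{equation}
Since $1+u\neq0$, some rational multiple of $1+u$ has the form
\[
\pi=x+y\omega\qquad\text{with coprime } x,y\in\Z.
\]
From $u(1+\bar u)=1+u$ we get $u=\pi/\bar\pi$, as in Hilbert's Theorem 90. The norm
\[
n=\pi\bar\pi=x^2+bxy+acy^2
\]
is a positive integer prime to $y$. Since $\pi-\bar\pi=y\sqrt d$, we have
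\begin{equation}\label{eq:n}
(1-u)(1-\bar u)=-\frac{(\pi-\bar\pi)^2}{\pi\bar\pi}=-d\,\frac{y^2}n.
\end{equation}
Thus \eqref{eq:div} says that $n\mid py^2$, and therefore $n\mid p$. If $n=1$, then $\pi$ would be a unit of $\OO$, and $u=\pi^2$ would be a root of unity. Hence $n=p$. \qed

\begin{Corollary}\label{Cor:d}
If $X$ has Picard rank 20 over $\Q$, then $d$ has class number one.
\end{Corollary}

\emph{Proof:} By the theorem of Dirichlet and Weber, every class in $Cl(d)$ contains ideals of norm $p$ for infinitely many primes $p$ \cite[Theorems 7.7, 9.12]{C}. Almost all of these are good split primes. So each class contains a prime ideal $\mathfrak q\subset\OO$ of norm $p=\pi\bar\pi$ with $\pi\in\OO$. Then $\mathfrak q$ contains $\pi$ or $\bar\pi$. Both generate ideals of index $p$, so $\mathfrak q$ is principal. \qed

\begin{Remark}
Let $a_\p=p\,(u+\bar u)$ be the trace of Frobenius without the Tate twist. With $n=p$, we obtain $a_\p=\pi^2+\bar\pi^2$, and \eqref{eq:n} becomes
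\[
2p-a_\p=|d|\,y^2.
\]
This identity is the starting point in \cite[\S 5]{S}, where it comes from the Artin--Tate formula and $y^2$ is the order of the Brauer group of $X_\p$. Here the identity, including the fact that the cofactor of $|d|$ is a square, is a consequence of the proof.
\end{Remark}

\section{Primitivity of $T(X)$}
\label{s:prim}

Primitivity depends only on the real place of $\Q$. The argument is independent of the previous two sections.

\begin{Lemma}\label{Lem:prim}
If $L\subset\R$, then $T$ contains a vector of square 2. In particular, $T$ is primitive.
\end{Lemma}

\emph{Proof:} Let $\sigma$ be complex conjugation on $X(\C)$. It preserves the orientation of $X(\C)$ and reverses the orientations of complex curves. So $g=-\sigma^*$ is an isometric involution of $\Lambda$ which fixes the class of every divisor defined over $\R$. In particular, $g$ fixes $\NS(X)$ pointwise.

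Since $g$ interchanges $H^{2,0}$ and $H^{0,2}$, it has trace zero on $T$. It therefore acts on $T$ as the reflection in a vector $v$, which we take to be indivisible in $T$. Then there is some $w\in T^\vee$ with $w\cdot v=1$, and Lemma~\ref{Lem:glue} gives
\[
\frac{2}{v\cdot v}\,v=(1-g)w\in T.
\]
Hence $v\cdot v$ divides 2. As $T$ is even and positive definite, $v\cdot v=2$. So the form $ax^2+bxy+cy^2$ represents 1, and $\gcd(a,b,c)=1$. \qed

Corollary~\ref{Cor:d} and Lemma~\ref{Lem:prim} together prove Theorem~\ref{thm}.

\section{Singular K3 surfaces over number fields}
\label{s:gen}

Proposition~\ref{Prop:norm} was proved for an arbitrary number field $L$. To deduce Theorem~\ref{thm:2} from it, we recall two standard facts.

\begin{enumerate}[(i)]
\item The ring class field $H(d)$ is Galois over $\Q$. An odd prime $p\nmid d$ which is the norm of an element of $\OO$ splits completely in $H(d)$ \cite[\S 9]{C}.
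\item (Bauer) Let $M/\Q$ be a finite Galois extension and $L$ any number field. Suppose that almost all primes $p$ which have a prime factor of degree one in $L$ split completely in $M$. Then $M\subset L$ \cite[Proposition 8.20]{C}.
\end{enumerate}

\emph{Proof of Theorem~\ref{thm:2}:} The surface $X$ also has Picard rank 20 over $L(\sqrt d)$, so we may replace $L$ by this field. Then $K\subset L$, and almost every prime $\p$ of degree one in $L$ is a good split prime. By Proposition~\ref{Prop:norm} and (i), the prime $p$ below $\p$ splits completely in $H(d)$, with finitely many exceptions. Now (ii) gives $H(d)\subset L$. \qed

\end{document}
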